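\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\mC}{\mathsf{C}}
\newcommand{\mX}{\mathsf{X}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dGH}{d_{\mathrm{GH}}}
\newcommand{\convd}{\,{\buildrel (d) \over \longrightarrow}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Scaling Limits of Random Graphs from Subgraph-Closed Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

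\begin{abstract}
Let $\mC_n$ be drawn uniformly from the connected graphs with $n$ vertices in a class that is small, addable and closed under taking subgraphs. Forests, outerplanar graphs and series-parallel graphs are of this kind, and for them $\mC_n/\sqrt n$ converges to a multiple of the Brownian Continuum Random Tree. We determine all scaling limits that such classes can have. For every exponent $0<\beta<1$ and every random compact geodesic space $\mX$ we construct a class for which $\mC_n/n^\beta$ converges to a constant multiple of $\mX$ in the Gromov--Hausdorff sense. No other limits are possible. The limit may also carry an arbitrary probability measure. The proof tunes the class to a point of phase coexistence, at which the random graph condenses into a single block of prescribed shape.
\end{abstract}

\maketitle

\section{Introduction}

The shortest path distance turns every connected graph into a metric space. Given a class of graphs, let $\mC_n$ denote a uniformly chosen connected member with vertex set $[n]=\{1,\ldots,n\}$. A \emph{scaling limit} of the class is a limit in distribution of the spaces $\mC_n$ after all distances have been divided by a sequence that tends to infinity. This paper is about the question of which spaces arise in this way.

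For trees the limit is the Brownian Continuum Random Tree (CRT) of Aldous~\cite{Ald}. Panagiotou, Stufler and Weller~\cite{PSW} proved that the same limit, at the same scale $\sqrt n$, is shared by all \emph{subcritical} classes, among them outerplanar and series-parallel graphs. Their theorem has since been carried over to unlabelled graphs~\cite{StuU}, to classes described by split decompositions~\cite{BBFGP}, and to series-parallel graphs with a given number of edges~\cite{KSSW}. Planar graphs are not subcritical. They have a block of linear size~\cite{GN,GNR} and diameter $n^{1/4+o(1)}$~\cite{CFGN}, and cubic planar graphs converge to the Brownian sphere~\cite{AFL,StuC}. Further limits, such as decorated stable trees~\cite{SSS}, appear in models whose building blocks carry suitably chosen weights.

Forests, outerplanar, series-parallel and planar graphs have three properties in common. They are \emph{small}, that is, they have at most $c^n n!$ members on $[n]$. They are \emph{addable}, that is, a graph belongs to the class if and only if its components do, and two components may be joined by an edge. And they are closed under taking subgraphs. Much of the behaviour of a random graph follows from axioms of this type alone. McDiarmid, Steger and Welsh~\cite{MSW} derived from the first two the existence of a growth constant, a lower bound for the probability of being connected, and the appearance of linearly many pendant copies of every connected member. McDiarmid and Scott~\cite{MS} showed that in any block-stable class the tree of blocks is at most about as tall as a random tree. To our knowledge, the CRT is the only scaling limit that has been established for a class with all three properties. Together with the evidence from planar graphs, this suggests that the possible limits might form a short list.

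We show that the opposite is true. By our main result, Theorem~\ref{te:main}, for \emph{every} $0<\beta<1$ and \emph{every} random compact geodesic space $\mX$ there are a small, addable, subgraph-closed class and a constant $\kappa>0$ such that
\[
	(V(\mC_n),\, \kappa\, n^{-\beta} d_{\mC_n}) \convd \mX
\]
with respect to the Gromov--Hausdorff metric, as $n$ tends to infinity through all integers. Since a scaling limit of graphs is always geodesic, this describes the set of possible limits completely. It contains all compact connected Riemannian manifolds, the stable trees and the Brownian sphere, and the exponent $\beta$ need not be related to the dimension of the limit. The classes are block-stable, and the degrees within their blocks are bounded in terms of $\beta$ only. In Section~\ref{sec:ext} we prescribe in addition the limit of the uniform measure on the vertices, and we exhibit a single class that has every compact geodesic space as a subsequential limit.

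The difficulty lies in the closure properties. If we admit a large graph of the desired shape, then we also admit its exponentially many subgraphs, including those that cover only a part of it, and all graphs obtained by gluing such pieces in a tree-like way. These gluings tend to dominate. For instance, Georgakopoulos and Wagner~\cite{GW} showed that any proper minor-closed class can be enlarged to a subcritical one. To prevent this, we take as blocks the $2$-connected subgraphs of a family of \emph{hosts}, which are random lifts of large girth of finite approximations of $\mX$. A subgraph with $k$ vertices receives the weight $R^k$. We choose $R$ so that the empty state and the densely occupied state of a regular tree have the same free energy. The subgraphs that fill a whole host then have total weight close to one, whereas a subgraph that fills only a part pays for its boundary. Deleting logarithmically many edges makes the weight of each host polynomially small. This puts the class into the condensation regime, and the giant block of $\mC_n$ turns out to fill one host.

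Several of our tools are borrowed. Comparing two phases at coexistence by a convergent expansion goes back to Pirogov--Sinai theory, see Borgs and Koteck\'y~\cite{BK}. It was developed for expanders by Jenssen, Keevash and Perkins~\cite{JKP} and by Helmuth, Jenssen and Perkins~\cite{HJP}, and Du and Zhou~\cite{DZ} modify random regular graphs to adjust the weights of two phases. Small classes generated by the subgraphs of sparse random graphs were used for a different purpose by Bonnet, Duron, Sylvester, Zamaraev and Zhukovskii~\cite{BDSZZ}, following Hatami and Hatami~\cite{HH}. Our switching argument is that of Erd\H{o}s and Sachs~\cite{ES}, the proof that a typical block determines its position in the host resembles arguments from graph alignment~\cite{CKMP}, and the condensation mechanism is familiar from simply generated trees~\cite{JS,Jan}.

The classes that we obtain are built for the purpose, and they are not closed under contracting edges. This is unavoidable, as there are only countably many minor-closed classes~\cite{RS}. We do not determine the scaling limits of minor-closed classes, or that of planar graphs. What our result shows is that a universality theorem for them must use more than the three properties above.

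\subsection*{Outline}
Section~\ref{sec:pre} collects notation and standard facts about metric spaces, block-stable classes and polymer models. The hosts are constructed in Section~\ref{sec:hosts}. In Section~\ref{sec:weights} we study the weighted subgraphs of a single host. Section~\ref{sec:conv} defines the graph classes and contains the proof of the main theorem. Two extensions are given in Section~\ref{sec:ext}, and Section~\ref{sec:ex} discusses specific limit spaces.

\section{Metric Spaces, Block-Stable Classes and Polymer Models}
\label{sec:pre}

\subsection{Graphs and Metric Spaces}
We write $|G|$ for the number of vertices of a graph $G$, and $aG$ for its vertex set with the graph distance multiplied by $a$. For a set $S$ of vertices, $\partial S$ is the set of edges with exactly one end in $S$. We call $S$ \emph{connected} if it induces a connected subgraph. If all degrees are at most $\Delta$, then a vertex lies in at most $(e\Delta)^k$ connected sets of size $k$, see~\cite[Lem.~2.1]{BCKL}.

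The isometry classes of compact metric spaces form a Polish space under the Gromov--Hausdorff metric $\dGH$. The geodesic spaces form a closed subset, in which the finite connected metric graphs are dense~\cite[Sec.~7.5]{BBI}.

\subsection{Block-Stable Classes}
A \emph{block} is a single edge $K_2$ or a $2$-connected graph. Let $\cB$ be a set of isomorphism types of blocks with $K_2\in\cB$. The corresponding \emph{block-stable} class $\cG$ consists of the labelled graphs all of whose maximal blocks belong to $\cB$. It is addable and contains all forests. Let $\cC_n$ be the set of its connected members on $[n]$. The generating series
\[
	B(y)=\sum_{G\in\cB}\frac{y^{|G|}}{|\Aut G|}, \qquad C^\bullet(x)=\sum_{n\ge1} n|\cC_n|\frac{x^n}{n!}
\]
satisfy $C^\bullet(x)=x\exp(B'(C^\bullet(x)))$, see for example~\cite[Sec.~3]{PSW}.

Suppose that $R>0$ satisfies $\mu:=RB''(R)<1$. Put $\rho=Re^{-B'(R)}$ and $w(G)=R^{|G|}/|\Aut G|$. Let $\Pi_n$ be a Poisson random multiset of elements of $\cB$ in which $G$ has intensity
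\[
	\nu_n(G)=n|G|w(G)/R,
\]
and set
\[
	S_n=\sum_{G\in\Pi_n}(|G|-1), \qquad p_n=\bP(S_n=n-1).
\]
Then $S_n$ is distributed like a sum of $n$ independent copies of $S_1$, and $\bE S_1=\mu$.

\begin{lemma}
\label{le:poisson}
In this setting the following statements hold.
\begin{enumerate}
\item The multiset of the types of the blocks of $\mC_n$ is distributed like $\Pi_n$ conditioned on $S_n=n-1$.
\item We have $|\cC_n|\rho^n/n!=Rp_n/n^2$ and $C^\bullet(\rho)\le R$. In particular, $\cG$ is small.
\item The probability that some path in $\mC_n$ has edges in exactly $h$ blocks is at most $n^2\mu^h/p_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Mark the blocks of type $G$ with a variable $t_G$. By Lagrange inversion,
\[
	[x^n]C^\bullet=\frac1n[y^{n-1}]\exp\Big(n\sum_{G\in\cB}t_G\frac{|G|y^{|G|-1}}{|\Aut G|}\Big)
	=\frac{R\rho^{-n}}{n}\,\bE\Big[\mathbf 1_{S_n=n-1}\prod_{G\in\Pi_n}t_G\Big].
\]
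This gives (1) and the identity in (2). The iterates of $y\mapsto\rho e^{B'(y)}$ starting from $0$ increase to $C^\bullet(\rho)$ and never exceed $R$. Hence $C^\bullet(\rho)\le R$, and the generating series of $\cG$ converges at $\rho$ as well. Finally, connected graphs with two marked vertices that are joined by a chain of $h$ blocks have the generating series $(C^\bullet)^{h+1}B''(C^\bullet)^h$. Its value at $\rho$ is at most $R\mu^h$, and (3) follows from (2).
\end{proof}

\subsection{Polymer Models}
\label{sec:polymer}
Let $H$ be a graph with maximum degree at most $\Delta$. A \emph{polymer} is a finite nonempty connected set of vertices. Two polymers are \emph{compatible} if they are disjoint and no edge joins them. Given complex weights $\zeta(\gamma)$ and a finite set $U$ of vertices, let $\Xi(U)$ be the sum of $\prod_i\zeta(\gamma_i)$ over all sets $\{\gamma_i\}$ of pairwise compatible polymers in $U$. A \emph{cluster} is a finite set $\mathcal K$ of polymers whose union $\supp\mathcal K$ is connected. We put $\|\mathcal K\|=\sum_{\gamma\in\mathcal K}|\gamma|$.

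\begin{lemma}[Koteck\'y and Preiss~\cite{KP}]
\label{le:kp}
Let $\Delta$ be sufficiently large and suppose that $|\zeta(\gamma)|\le e^{-\Delta|\gamma|/10}$ for all polymers $\gamma$. Then $\Xi(U)\neq0$, and for every $U$ and every vertex $v$
\[
	\log\Xi(U)=\sum_{\supp\mathcal K\subset U}\Phi(\mathcal K), \qquad \sum_{\supp\mathcal K\ni v}|\Phi(\mathcal K)|e^{\Delta\|\mathcal K\|/20}\le1.
\]
The term $\Phi(\mathcal K)$ is an analytic function of the weights of the polymers in $\mathcal K$, and it is real if these are real.
\end{lemma}

This is the theorem of~\cite{KP} with the functions $a(\gamma)=|\gamma|$ and $d(\gamma)=\Delta|\gamma|/20$. Its hypothesis holds because $(\Delta+1)\sum_{k\ge1}(e^2\Delta e^{-\Delta/20})^k\le1$. With $\eta:=e^{-\Delta/20}$ we obtain for all $\ell\ge1$
\begin{equation}
\label{eq:kp}
	\sum_{\supp\mathcal K\ni v}|\Phi(\mathcal K)|\le\eta, \qquad \sum_{\supp\mathcal K\ni v,\ \|\mathcal K\|>\ell}|\Phi(\mathcal K)|\le\eta^\ell.
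\end{equation}

\section{Random Lifts of Large Girth}
\label{sec:hosts}

\subsection{Parameters}
Fix $0<\beta<1$ and an integer $Q\ge2$ with $Q/(Q+1)>\beta$, and put
\[
	\alpha=3+20/\beta, \qquad L=\alpha+6.
\]
For a positive integer $N$ let $s=s(N)$ be the power of two with $s^{Q+1}\le N<(2s)^{Q+1}$. We call $N$ \emph{admissible} if $m=m(N):=N/s$ is an even integer. Then $m\ge N^{Q/(Q+1)}$, and the next admissible integer is at most $N+2N^{1/3}$. Let $r$ be a large integer and set
\[
	\Delta=4r, \qquad \ell=\ell(N)=\Big\lfloor\frac{\log s}{100\log\Delta}\Big\rfloor.
\]

\emph{From now on $r$ is sufficiently large in terms of $\beta$, and $N$ is admissible and sufficiently large in terms of $r$. Implicit constants may depend on $\beta$ and $r$. A quantity is called negligible if it is $O(N^{-L})$.}

The ratio $\Delta\ell/\log N$ tends to $\Delta/(100(Q+1)\log\Delta)$. Hence for given $c,C>0$ the quantity $N^Ce^{-c\Delta\ell}$ is negligible once $r$ is large enough. We use this for finitely many absolute constants $c$ and $C$.

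\subsection{Templates and Lifts}
A \emph{template} for $N$ is a connected $4$-regular multigraph $\Gamma$ with $m$ vertices and without loops. To form a \emph{lift} of $\Gamma$, replace each vertex $x$ by a \emph{fibre} $V_x$ of $s$ vertices, and each edge $e=xy$ by $r$ indexed perfect matchings between $V_x$ and $V_y$. The result is a $\Delta$-regular multigraph $H$ with $N$ vertices. We write $H_e$ for the union of the $r$ matchings that replace $e$. A double edge counts as a cycle of length two. An \emph{indexed edge} is a pair of vertices together with the index of a matching that may contain it.

\begin{lemma}
\label{le:spread}
Every template has a lift of girth greater than $10\ell$. Let $H$ be uniform among these lifts, and let $F$ be a set of indexed edges, $j_a\le s$ of which have the index $a$. Then
\begin{equation}
\label{eq:spread}
	\bP(F\subset H)\le\prod_a\prod_{0\le i<j_a}\frac1{\max(1,s-\sqrt s-i)}\le\Big(\frac3s\Big)^{|F|}.
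\end{equation}
\end{lemma}

\begin{proof}
Let $uv$ and $u'v'$ be edges of the same matching at distance more than $10\ell$, with $u$ and $u'$ in the same fibre. A \emph{switch} replaces them by $uv'$ and $u'v$. For given $uv$, all but at most $4\Delta^{10\ell}\le\sqrt s$ edges of the matching are far enough. Consider a cycle that uses a new edge. If it contains an old path from $\{u,v\}$ to $\{u',v'\}$, then it is longer than $10\ell$. Otherwise it consists of both new edges, an old path from $u$ to $v$ and an old path from $u'$ to $v'$. Its length is then the sum of the lengths of two old cycles.

Among all lifts choose one of maximal girth $h$ and, subject to this, with the fewest cycles of length $h$. If $h\le10\ell$, then switching an edge of such a cycle contradicts this choice. So $h>10\ell$.

Next, let $F$ contain $i$ edges of index $a$, and let $uv\notin F$ be a further edge of index $a$. A lift of girth greater than $10\ell$ that contains $F$ and $uv$ admits at least $s-\sqrt s-i$ switches of $uv$ with an edge outside $F$. Each yields a lift of girth greater than $10\ell$ that contains $F$, and the result determines both the original lift and the switch. This proves the first inequality by induction. The terms $\max(1,s-\sqrt s-i)$ do not increase with $i$, so it suffices to check the second inequality for a single index with $j_a=s$. There it follows from $\lfloor s-\sqrt s\rfloor!\ge(s/3)^s$.
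\end{proof}

\subsection{Hosts}
Suppose that for each large admissible $N$ we are given templates $\Gamma_{N,1},\ldots,\Gamma_{N,k_N}$, where $1\le k_N\le N$. All estimates below are uniform in this choice.

\begin{proposition}
\label{pro:hosts}
There are $N_0$ and vertex-disjoint lifts $H_{N,i}$ of $\Gamma_{N,i}$, for $N\ge N_0$ and $i\le k_N$, with the following properties. We call these lifts \emph{hosts}.
\begin{enumerate}
\item[(H1)] The girth of $H_{N,i}$ is greater than $10\ell$.
\item[(H2)] For each edge $e=xy$ of the template and each $T\subset V_x\cup V_y$ with $|T|\le s$, at least $r|T|/4$ edges of $H_e$ leave $T$.
\item[(H3)] Let $H$ and $H'$ be hosts, possibly equal, with $|H|/2\le|H'|\le2|H|$. Let $G$ be a subgraph of $H$ and $f:G\to H'$ an injective homomorphism. Let $W\subset V(G)$ be a nonempty set of vertices with $f(v)\neq v$, such that $f$ fixes all neighbours of $W$ in $G-W$. Then fewer than $\Delta|W|/500$ edges of $G$ meet $W$.
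\end{enumerate}
\end{proposition}

\begin{proof}
Choose the lifts independently and uniformly subject to (H1). We show that the probability that (H2) or (H3) fails for some host with $N$ vertices is $O(N^{-2})$. The claim then follows for large $N_0$.

For (H2), let $T$ have $t\le s$ vertices, $a$ in one fibre and $b\le a$ in the other. Let $X$ be the number of edges of $H_e$ inside $T$. We need $X\le3rt/8$. Put $s_0=s-\sqrt s$ and $p=t/s$. For $\tau>0$ we expand $(1+\tau)^X$ over the sets of indexed edges inside $T$. By~\eqref{eq:spread},
\[
	\bE(1+\tau)^X\le\Big(\sum_{j\le b}\binom aj\tau^j\prod_{i<j}\frac{b-i}{s_0-i}\Big)^r\le\Big(1+\frac{\tau b}{s_0}\Big)^{ar}\le e^{\tau prt/3.9}.
\]
Take $1+\tau=1.4/p$. Since $1-p\le\log(1/p)$, we have
\[
	\frac{1.4-p}{3.9}-\frac38\log\frac{1.4}p\le-\frac1{50}\log\frac ep,
\]
and hence $\bP(X\ge3rt/8)\le(p/e)^{rt/50}$. There are at most $(2e/p)^t$ sets of size $t$. With $q=r/50-1$, the probability that (H2) fails for $e$ is thus at most
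\[
	\sum_{t=1}^s\big(2(t/es)^q\big)^t=O(s^{-q/2}),
\]
as one sees by splitting the sum at $t=\sqrt s$. For large $r$ this is $O(N^{-4})$, and there are at most $2N^2$ edges to consider.

Suppose that (H3) fails for $H$, $H'$ and a set $W$ of size $k$, and let $N=|H|$. The map $f$ acts injectively on the edges of $G$ that meet $W$. If it maps such an edge to itself, then it exchanges its ends, so there are at most $k/2$ edges of this kind. Among the others, join each edge to its image. The resulting graph has maximum degree at most two and hence an independent set that contains a third of its vertices. So there is a set $F$ of $t=\lceil\Delta k/2000\rceil$ edges of $G$ that meet $W$, such that $f(F)$ is disjoint from $F$.

There are at most $(2N^2)^k$ choices for $W$ and $f|_W$. We specify $F$ as a set of indexed edges by choosing $t$ of the $\Delta k$ half-edges at $W$ and their other ends, in at most $2^{\Delta k}s^t$ ways. The pairs in $f(F)$ are then known, and there are at most $\Delta^t$ choices for their indices. The fibres of $H'$ have size at least $s/2$. By~\eqref{eq:spread}, all $2t$ edges are present with probability at most $(18/s^2)^t$. The probability of a failure with $|W|=k$ is therefore at most
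\[
	(2N^2)^k\,2^{\Delta k}\Big(\frac{18\Delta}s\Big)^t\le\big(2N^2s^{-\Delta/4000}\big)^k\le N^{-8k}.
\]
It remains to sum over $k\ge1$ and over the $O(N^3)$ pairs of hosts with $|H|=N$.
\end{proof}

Let $H$ be a host and $S\subset V(H)$. A fibre $V_x$ is \emph{heavy} for $S$ if $|S\cap V_x|>s/2$, and \emph{light} otherwise. An edge of the template is \emph{mixed} if it joins a heavy and a light fibre, and both fibres are then called \emph{interface} fibres. The \emph{defect set} $Y(S)$ is the union of the interface fibres, of the sets $S\cap V_x$ for light $V_x$, and of the sets $V_x\setminus S$ for heavy $V_x$. If no fibre is heavy, then $Y(S)=S$.

\begin{lemma}
\label{le:iso}
For every $S\subset V(H)$ we have $|\partial S|\ge\Delta|Y(S)|/64$.
\end{lemma}

\begin{proof}
For an edge $e=xy$ of the template let $t_e$ be the smaller of the sizes of $(V_x\cup V_y)\cap S$ and $(V_x\cup V_y)\setminus S$. By (H2), $|\partial S|\ge\frac r4\sum_et_e$. Assign each fibre to an incident edge, choosing a mixed one whenever possible. If $e$ is mixed, then $t_e\ge s/2$, while the fibres assigned to $e$ contain at most $2s$ vertices. If $e$ is not mixed, then the fibres assigned to $e$ contain at most $t_e$ vertices of $Y(S)$. Hence $|Y(S)|\le4\sum_et_e$.
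\end{proof}

\section{The Weighted Subgraphs of a Host}
\label{sec:weights}

Throughout this section $H$ is a host with $N$ vertices and template $\Gamma$. A \emph{configuration} is a nonempty subgraph $G$ of $H$ with minimum degree at least two. The vertices of $H$ outside $G$ are \emph{vacant}. We call a set of vertices \emph{sparse} if all components of the subgraph that it induces in $H$ have at most $\ell$ vertices. A configuration is \emph{full} if its vacant set is sparse.

\subsection{Full Configurations}
Let $M$ be a set of edges of $H$ that contains at most $\Delta/20$ edges at each vertex. Let $\mathbf z=(z_v)_{v\in V(H)}$ be a vector with entries in the annulus
\[
	\bA=\{z\in\mathbb C\mid 2^{-\Delta/2-1}<|z|<2^{-\Delta/2+1}\}.
\]
We define $Z_M(\mathbf z)$ as the sum of $\prod_{v\in V(G)}z_v$ over all full configurations $G$ that avoid $M$. We write $Z_M(z)$ if all entries equal $z$.

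Keep each edge outside $M$ independently with probability $1/2$, discard the edges of $M$, and let $\deg$ denote the resulting degrees. For $U\subset V(H)$ put
\[
	\Xi_M(U)=\sum_{D\subset U\text{ sparse}}\ \prod_{v\in D}z_v^{-1}\cdot\bP(\deg=0\text{ on }D,\ \deg\ge2\text{ on }U\setminus D).
\]
Then
\begin{equation}
\label{eq:Z}
	Z_M(\mathbf z)=2^{\Delta N/2-|M|}\,\Xi_M(V(H))\prod_vz_v.
\end{equation}

\begin{lemma}
\label{le:polymer}
The function $\Xi_M$ is the partition function of a polymer model that satisfies the hypothesis of Lemma~\ref{le:kp}. The weight of a polymer $\gamma$ depends only on the edges that meet $\gamma$, on which of them lie in $M$, and on $(z_v)_{v\in\gamma}$.
\end{lemma}

\begin{proof}
Write $\mathbf 1_{\deg v\ge2}=1-\mathbf 1_{\deg v\le1}$ and expand the product over $v\in U\setminus D$. Compatible polymers meet disjoint sets of edges. So we obtain a polymer model with the weights
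\[
	\zeta(\gamma)=\sum_{D\subset\gamma\text{ sparse}}(-1)^{|\gamma\setminus D|}\prod_{v\in D}z_v^{-1}\cdot\bP(\deg=0\text{ on }D,\ \deg\le1\text{ on }\gamma\setminus D).
\]
Let $\iota\ge\Delta|\gamma|/2$ be the number of edges of $H$ that meet $\gamma$. At most $\Delta|\gamma|/20\le\iota/10$ of them lie in $M$, so the probability is at most $(\Delta+1)^{|\gamma|}2^{-0.9\iota}$. By (H1) the set $D$ induces a forest. Hence $\iota\ge(\Delta-1)|D|$ and $\prod_{v\in D}|z_v|^{-1}\le2^{0.55\iota}$. It follows that
\[
	|\zeta(\gamma)|\le(2\Delta+2)^{|\gamma|}\,2^{-0.175\Delta|\gamma|}\le e^{-\Delta|\gamma|/10}.\qedhere
\]
\end{proof}

We denote the corresponding cluster terms by $\Phi_M$. The same weights are defined on the infinite $\Delta$-regular tree, where we drop the requirement that $D$ be sparse. The bound above remains valid, since it only uses that $D$ induces a forest. Fix a vertex $o$ and an edge $e$ of the tree, let all $z_v$ equal $z\in\bA$, and define
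\[
	\varphi(z)=\sum_{\supp\mathcal K\ni o}\frac{\Phi_\emptyset(\mathcal K)}{|\supp\mathcal K|}, \qquad
	\psi(z)=\sum_{\supp\mathcal K\text{ meets }e}\big(\Phi_{\{e\}}(\mathcal K)-\Phi_\emptyset(\mathcal K)\big).
\]
These functions depend only on $\Delta$. They are analytic in $\bA$ and real for real $z$, and by~\eqref{eq:kp} they satisfy $|\varphi|\le\eta$ and $|\psi|\le4\eta$. We set
\[
	\Lambda(z)=2^{\Delta/2}ze^{\varphi(z)}, \qquad \lambda(z)=e^{\psi(z)}/2.
\]

\begin{lemma}
\label{le:free}
Suppose that any two edges of $M$ are at distance more than $10\ell$. Then, uniformly for $z\in\bA$,
\[
	Z_M(z)=\Lambda(z)^N\lambda(z)^{|M|}\big(1+O(N^{-L})\big).
\]
\end{lemma}

\begin{proof}
Consider a cluster with $\|\mathcal K\|\le\ell$ whose support contains $v$. Its term is determined by the ball of radius $\ell+1$ around $v$. By (H1) this ball is isomorphic to a ball in the tree, and it contains at most one edge of $M$. Moreover, every subset of a polymer in $\mathcal K$ is sparse. So these clusters and their terms are the same in $H$ as in the tree. By~\eqref{eq:kp}, applied to both graphs,
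\begin{equation}
\label{eq:local}
	\sum_{\supp\mathcal K\ni v}\frac{\Phi_\emptyset(\mathcal K)}{|\supp\mathcal K|}=\varphi(z)+O(\eta^\ell)\qquad\text{for all }v\in V(H).
\end{equation}
Summing over $v$ gives $\log\Xi_\emptyset(V(H))=N\varphi(z)+O(N\eta^\ell)$. Only clusters that meet an edge of $M$ are affected by $M$. In the same way we get $\log\Xi_M(V(H))-\log\Xi_\emptyset(V(H))=|M|\psi(z)+O(N\eta^\ell)$. Now apply~\eqref{eq:Z}.
\end{proof}

By the intermediate value theorem there is a number $R$ with
\begin{equation}
\label{eq:R}
	\Lambda(R)=1, \qquad 2^{-\Delta/2-1/2}<R<2^{-\Delta/2+1/2}.
\end{equation}
We fix $R$ for the rest of the paper and call $R^{|G|}$ the \emph{weight} of a configuration $G$. Note that $Re^t\in\bA$ for all complex $t$ with $|t|<1/3$. We put
\[
	\theta=R\Lambda'(R)=1+R\varphi'(R).
\]
Cauchy's estimate gives $|\theta-1|\le3\eta$, and we have $1/3\le\lambda(R)\le2/3$. By Lemma~\ref{le:free} the full configurations have total weight $1+O(N^{-L})$.

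\subsection{Configurations that Are Not Full}
The next lemma expresses that a configuration pays for its boundary.

\begin{lemma}
\label{le:peierls}
The total weight of the connected configurations that are not full is negligible.
\end{lemma}

\begin{proof}
Let $G$ be connected and not full. Let $K\neq\emptyset$ be the union of the components of the vacant set that have more than $\ell$ vertices, and put $U=V(H)\setminus K$. Every other component of the vacant set has a neighbour in $G$ and none in $K$. Hence $U$ is connected, and $|U|\ge|G|>10\ell$.

We first bound the total weight $\mathsf w(K)$ of the configurations that lead to a given $K$. Add to such a configuration an arbitrary subset of $\partial K$. The vacant vertices in $U$ keep degree zero, and the other vertices of $U$ keep degree at least two. There are $(\Delta|U|+|\partial K|)/2$ edges that meet $U$. Therefore, with all $z_v=R$,
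\[
	2^{|\partial K|}\,\mathsf w(K)\le R^{|U|}\,2^{(\Delta|U|+|\partial K|)/2}\,\Xi_\emptyset(U).
\]
Sum~\eqref{eq:local} over $v\in U$. The left-hand side of the result differs from $\log\Xi_\emptyset(U)$ only through clusters that meet both $U$ and $K$. The support of such a cluster contains both ends of an edge of $\partial K$. By~\eqref{eq:kp} we get $\log\Xi_\emptyset(U)\le|U|\varphi(R)+\eta|\partial K|+1$. Using~\eqref{eq:R} and Lemma~\ref{le:iso}, we conclude that
\begin{equation}
\label{eq:wK}
	\mathsf w(K)\le3e^{-|\partial K|/4}\le3e^{-\Delta|Y|/256}, \qquad\text{where }Y=Y(K).
\end{equation}

The set $Y$ is nonempty, because $\Gamma$ is connected and $K$ is neither empty nor all of $V(H)$. We claim that each component $T$ of $Y$ has more than $\ell$ vertices. By (H2) the graphs $H_e$ are connected, so if $T$ meets an interface fibre, then $|T|\ge2s$. Otherwise $T$ and its neighbours lie in fibres that are all light or all heavy, and the neighbours outside $T$ do not belong to $Y$. In the light case $T$ is a component of $K$. In the heavy case it is a component of $U$, and so it equals $U$. This proves the claim.

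The interface fibres are precisely the fibres contained in $Y$. Thus $Y$ and $K\cap Y$ determine which interface fibres are heavy. Every other fibre has the same type as its neighbours. If there is an interface fibre, this determines all types and hence $K$. If there is none, two possibilities remain. So at most $2^{|Y|+1}$ sets $K$ have the defect set $Y$. By~\eqref{eq:wK} the total weight is at most $6(e^\sigma-1)$, where
\[
	\sigma=N\sum_{k>\ell}\big(2e\Delta e^{-\Delta/256}\big)^k
\]
is negligible.
\end{proof}

\subsection{Good Configurations}
Let $\bP_H$ be the probability measure on the full configurations that is proportional to their weight.

\begin{lemma}
\label{le:edges}
For every set $F$ of edges of $H$ we have $\bP_H\big(|F\cap E(G)|\le|F|/250\big)\le e^{-|F|/100}$.
\end{lemma}

\begin{proof}
By Vizing's theorem $H$ has a proper edge colouring with $\Delta+1$ colours. Take the $\lfloor\Delta/20\rfloor$ colours that occur most often in $F$. They give a set $F'\subset F$ of $k\ge|F|/25$ edges with at most $\Delta/20$ edges at each vertex. For $M\subset F'$, equations~\eqref{eq:Z} and~\eqref{eq:kp} yield
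\[
	\bP_H(M\cap E(G)=\emptyset)=\frac{Z_M(R)}{Z_\emptyset(R)}\le2^{-|M|}e^{4\eta|M|}\le0.51^{|M|}.
\]
So the probability that $G$ contains at most $k/10$ edges of $F'$ is at most $(10e)^{k/10}\,0.51^{0.9k}\le e^{-k/4}$.
\end{proof}

\begin{definition}
A full configuration $G$ is \emph{good} if it has the following properties.
\begin{enumerate}
\item[(G1)] Each connected set $S$ in $H$ with $|S|\ge\ell$ meets at least $\Delta|S|/500$ edges of $G$.
\item[(G2)] If moreover no fibre is heavy for $S$, then at least $\Delta|S|/16000$ edges of $G$ leave $S$.
\item[(G3)] If $xy$ is an edge of $\Gamma$, and $P\subset V_x$ and $P'\subset V_y$ have size $s/2$, then more than $\Delta$ edges of $G$ join $P$ and $P'$.
\item[(G4)] Every fibre satisfies $\big||V(G)\cap V_x|-\theta s\big|\le s^{2/3}$.
\end{enumerate}
All other configurations are \emph{bad}.
\end{definition}

\begin{lemma}
\label{le:good}
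The total weight of the connected bad configurations is negligible.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:peierls} it suffices to show that each property fails with negligible probability under $\bP_H$. For (G1) apply Lemma~\ref{le:edges} to the at least $\Delta|S|/2$ edges that meet $S$. For (G2) apply it to $\partial S$, which has at least $\Delta|S|/64$ elements by Lemma~\ref{le:iso}. In both cases the failure probability is at most $N\sum_{k\ge\ell}(e\Delta e^{-\Delta/6400})^k$.

For (G3) let $e=xy$ and $T=P\cup(V_y\setminus P')$. Since $H_e$ is regular, it has as many edges between $P$ and $P'$ as between their complements in the two fibres. These are the edges of $H_e$ that leave $T$. By (H2), at least $rs/8$ edges join $P$ and $P'$. So (G3) fails with probability at most $2m\,4^se^{-rs/800}$.

For (G4), note that $\bP_H(v\in G)=z_v\,\partial_{z_v}\log Z_\emptyset(\mathbf z)$, evaluated with all entries equal to $R$. The clusters with $\|\mathcal K\|\le\ell$ contribute the same amount for every $v$. The others contribute $O(\eta^\ell)$, by~\eqref{eq:kp} and Cauchy's estimate. Lemma~\ref{le:free} and Cauchy's estimate show that the expectation of $|G|$ is $\theta N+O(N^{-L})$. Hence $\bP_H(v\in G)=\theta+O(N^{-L})$ for all $v$. Now let $X=|V(G)\cap V_x|$, and set $z_v=Re^t$ on $V_x$ and $z_v=R$ elsewhere. By~\eqref{eq:Z} and~\eqref{eq:kp}, the function $\log\bE_He^{tX}$ is analytic and $O(s)$ for $|t|<1/3$. It therefore equals $t\,\bE_HX+O(st^2)$ for $|t|\le1/6$. Taking $t=\pm s^{-1/2}$ gives $\bP_H(|X-\theta s|>s^{2/3})=O(e^{-s^{1/6}})$.
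\end{proof}

Good configurations have the shape of the template.

\begin{lemma}
\label{le:geometry}
A good configuration $G$ is $2$-connected and contains more than half of every fibre. For all vertices $u\in V_x$ and $v\in V_y$ of $G$ we have
\[
	d_\Gamma(x,y)\le d_G(u,v)\le d_\Gamma(x,y)+O(\log N).
\]
In particular, $\dGH(G,\Gamma)=O(\log N)$.
\end{lemma}

\begin{proof}
The statement about the fibres follows from (G4), and the lower bound is clear. Let $S_t$ be the ball of radius $t$ around $u$ in $G$. The component of $u$ contains a cycle, so $|S_\ell|\ge\ell$ by (H1). As long as $t\ge\ell$ and no fibre is heavy for $S_t$, property (G2) gives $|S_{t+1}|\ge(1+1/16000)|S_t|$. Hence some fibre is heavy for $S_{t_0}$, where $t_0=O(\log N)$ does not depend on $u$. This fibre is within distance $t_0$ of $x$ in $\Gamma$. By (G3), if a fibre is heavy for $S_t$, then its neighbours are heavy for $S_{t+1}$. So $V_y$ is heavy for the ball of radius $2t_0+d_\Gamma(x,y)$ around $u$. Likewise it is heavy for the ball of radius $2t_0$ around $v$. These two balls intersect, which proves the upper bound and shows that $G$ is connected.

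Finally, let $v$ be any vertex of $G$ and let $T$ be a component of $G-v$. At most $\Delta$ edges of $G$ leave $T$. The vertices of $T$ have degree at least two in $G$, so $T\cup\{v\}$ contains a cycle and $|T|\ge10\ell$. By (G2) some fibre is heavy for $T$, and by (G3) all fibres are. This can hold for only one component.
\end{proof}

The class will count graphs, and not their positions in the hosts. The following lemma shows that for good configurations there is no difference.

\begin{lemma}
\label{le:rigid}
Let $G$ and $G'$ be good configurations in the hosts $H$ and $H'$, and let $f:G\to G'$ be an isomorphism. Then $H=H'$, $G=G'$, and $f$ is the identity.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:geometry}, the sizes of $H$ and $H'$ differ by a factor of at most two. Suppose that $f$ moves some vertex, and let $W$ be a component of the subgraph of $G$ induced by the moved vertices. By (G1) and (H3) we have $|W|<\ell$. As $G$ is connected, $W$ has fixed neighbours, and so $H=H'$. Starting at a vertex of $W$, walk along $G$ in two directions without backtracking until $W$ is left. By (H1) this yields a path of length at most $\ell$ whose ends are fixed and whose interior vertices are moved. Its image is a different path in $H$ with the same ends and the same length. This contradicts (H1).
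\end{proof}

\section{Convergence Towards a Prescribed Space}
\label{sec:conv}

We can now state the main result.

\begin{theorem}
\label{te:main}
Let $0<\beta<1$ and let $\mX$ be a random compact geodesic metric space. There are a small, subgraph-closed, block-stable class that contains all forests, and a constant $\kappa>0$, such that
\[
	\kappa\,n^{-\beta}\,\mC_n\convd\mX
\]
with respect to the Gromov--Hausdorff metric. The maximum degree of the blocks of the class is bounded by a function of $\beta$.
\end{theorem}

\begin{corollary}
A random compact metric space is the scaling limit of a small, addable, subgraph-closed class if and only if it is almost surely geodesic.
\end{corollary}

\begin{proof}
One direction is Theorem~\ref{te:main}. For the other, a connected graph rescaled by $a$ is within Gromov--Hausdorff distance $a$ of the geodesic space obtained by filling in its edges, and the geodesic spaces form a closed set.
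\end{proof}

We first define a class for an arbitrary choice of templates $\Gamma_{N,i}$ and compare $\mC_n$ with these templates. The space $\mX$ enters only at the end.

Let $j_N=O(\log N)$ be the least integer with $\lambda(R)^{j_N}\le N^{-\alpha}$. In each host $H_{N,i}$ choose greedily a set $M_{N,i}$ of $j_N$ edges at mutual distance more than $10\ell$. This is possible because each choice excludes at most $s$ edges. By Lemma~\ref{le:free} and~\eqref{eq:R},
\begin{equation}
\label{eq:dial}
	N^{-\alpha}/4\le Z_{M_{N,i}}(R)\le2N^{-\alpha}.
\end{equation}

\begin{definition}
\label{def:class}
Let $\cB$ consist of $K_2$ and the isomorphism types of the $2$-connected subgraphs of the graphs $H_{N,i}-M_{N,i}$, for $N\ge N_0$ and $i\le k_N$. Let $\cG$ be the corresponding block-stable class.
\end{definition}

The class $\cG$ is closed under taking subgraphs, and its blocks have maximum degree at most $\Delta$. We call a member of $\cB$ \emph{good} if it is isomorphic to a good configuration in some $H_{N,i}$ that avoids $M_{N,i}$, and \emph{bad} otherwise. By Lemmas~\ref{le:geometry} and~\ref{le:rigid}, the good blocks correspond bijectively to these configurations, and they have no nontrivial automorphisms. We call $(N,i)$ the \emph{origin} of the block. Recall that $w(G)=R^{|G|}/|\Aut G|$, and let $a_{N,i}(k)$ be the sum of $w(G)$ over the good blocks of size $k$ with origin $(N,i)$.

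\begin{lemma}
\label{le:blocks}
The weights of the blocks have the following properties.
\begin{enumerate}
\item For $t\ge3$ the sum of $|G|w(G)$ over all $G\in\cB$ with $|G|\ge t$ is $O(t^{3-\alpha})$. The sum over the bad blocks among them is $O(t^{3-L})$.
\item We have $a_{N,i}(k)=a_{N,1}(k)+O(N^{-L})$, uniformly in $i$ and $k$.
\item There is a constant $b$ such that $\sum_{|k-\theta N|\le b\sqrt N}a_{N,1}(k)\ge N^{-\alpha}/10$.
\item If $N_0$ is large enough, then $\mu=RB''(R)<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each bad block other than $K_2$ is isomorphic to a connected bad configuration in some host, and $w(G)\le R^{|G|}$. By Lemma~\ref{le:good} and~\eqref{eq:dial}, a host with $N$ vertices contributes total weight $O(N^{-L})$ to the bad blocks and $O(N^{-\alpha})$ to all blocks. There are at most $N$ such hosts, and their subgraphs have at most $N$ vertices. This gives (1). It also gives $\mu=R+O(N_0^{4-\alpha})$, where the term $R$ comes from $K_2$. Hence (4) holds.

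By Lemma~\ref{le:good}, $a_{N,i}(k)$ differs from $R^k[z^k]Z_{M_{N,i}}(z)$ by a negligible amount, even after summing over $k$. By Lemma~\ref{le:free}, the polynomials $Z_{M_{N,i}}$ and $Z_{M_{N,1}}$ agree on the circle $|z|=R$ up to a factor $1+O(N^{-L})$. On this circle they are bounded by their values at $R$, which are less than one. So (2) follows from Cauchy's formula.

Finally, let $M=M_{N,1}$ and $t=\pm N^{-1/2}$. Lemma~\ref{le:free} shows that $Z_M(Re^t)/Z_M(R)=e^{t\theta N+O(1)}$. By Markov's inequality there is a $b$ such that at least half of $Z_M(R)$ comes from configurations with $||G|-\theta N|\le b\sqrt N$. Together with~\eqref{eq:dial} this proves (3).
\end{proof}

We fix $N_0$ so that $\mu<1$. Then Lemma~\ref{le:poisson} applies, and $\cG$ is small. We call a block \emph{big} if it has at least $n^{\beta/2}$ vertices.

\begin{proposition}
\label{pro:condensation}
With high probability $\mC_n$ has exactly one big block, and this block is good. Its origin $(N_n,I_n)$ has the following properties.
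\begin{enumerate}
\item The ratio $N_n/n$ converges in probability to $(1-\mu)/\theta$.
\item The law of $(N_n,I_n)$ is within total variation distance $o(1)$ of the law of $(N_n,I')$, where $I'$ is uniform on $[k_{N_n}]$ given $N_n$.
\item With high probability $\dGH(\mC_n,\Gamma_{N_n,I_n})=O(n^{\beta/2}\log n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the Poisson description from Lemma~\ref{le:poisson} and start with a lower bound for $p_n$. The variable $S_1$ has finite variance by Lemma~\ref{le:blocks}(1). It takes the values $0$ and $1$ with positive probability. By the local limit theorem, for each constant $C$ there is a $c>0$ such that $\bP(S_n=k)\ge c/\sqrt n$ whenever $|k-\mu n|\le C\sqrt n$ and $n$ is large. Choose an admissible $N$ with $|\theta N-(1-\mu)n|\le\sqrt n$, and let $\mathcal A$ be the set of blocks counted in Lemma~\ref{le:blocks}(3). On the event $S_n=n-1$, the multiset $\Pi_n$ contains $O(1)$ members of $\mathcal A$. Counting them with the Mecke formula, we get for suitable $c',c''>0$ and all large $n$
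\begin{equation}
\label{eq:pn}
	p_n\ge c'\sum_{G\in\mathcal A}\nu_n(G)\,\bP(S_n=n-|G|)\ge c''n^{3/2-\alpha}\ge n^{-\alpha}.
\end{equation}
So any event of probability $o(n^{-\alpha})$ for $\Pi_n$ has probability $o(1)$ for the blocks of $\mC_n$.

For $k\le n$ let $S_k^-$ be the contribution to $S_k$ of the blocks with fewer than $n^{\beta/2}$ vertices. We have $\bE S_k^-=\mu k+o(n)$, and $\log\bE e^{tS_k^-}\le t\,\bE S_k^-+O(nt^2)$ for $|t|\le n^{-\beta/2}$. Taking $t=\pm n^{-\beta/2}$ gives, for fixed $\epsilon>0$ and large $n$,
\begin{equation}
\label{eq:small}
	\bP(|S_k^--\mu k|\ge\epsilon n)\le e^{-\sqrt n}.
\end{equation}
By Lemma~\ref{le:blocks}(1) and the choice of $\alpha$, the big blocks have total intensity $O(n^{-9})$. With $J=\lceil\alpha\rceil$, the probability that $\Pi_n$ has $J$ or more big blocks is $o(n^{-\alpha})$. So with high probability $\mC_n$ has fewer than $J$ big blocks, and by~\eqref{eq:small} their sizes add up to $(1-\mu+o_p(1))n$. One of them then has size at least $\delta n$, where $\delta=(1-\mu)/(2J)$.

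The blocks of size at least $\delta n$ have intensity $O(n^{4-\alpha})$. Hence the probability that $\Pi_n$ contains one of them and a further big block is $O(n^{-5-\alpha})$. The bad blocks of size at least $\delta n$ have intensity $O(n^{4-L})=O(n^{-2-\alpha})$. This shows that with high probability there is exactly one big block, that it is good, and that its size is $(1-\mu+o_p(1))n$. By (G4) its size is also $(\theta+o(1))N_n$. This proves (1).

For $\delta n\le k\le n$ let $q_n(k)$ be the probability that $\Pi_n$ has no big block and $S_n=n-k$. The probability that $\mC_n$ has a unique big block, which is good and has size $k$ and origin $(N,i)$, equals
\[
	\frac{nk}{R}\,a_{N,i}(k)\,\frac{q_n(k)}{p_n}.
\]
This vanishes unless $\delta n\le N\le2n$. By Lemma~\ref{le:blocks}(2) and~\eqref{eq:pn}, replacing $a_{N,i}(k)$ by $a_{N,1}(k)$ changes it by $O(n^{2+\alpha-L})$. There are $O(n^3)$ triples $(N,i,k)$, so the total change is $O(1/n)$. This proves (2).

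By Lemma~\ref{le:poisson}(3) and~\eqref{eq:pn}, with high probability every path in $\mC_n$ has edges in $O(\log n)$ blocks. Every vertex is then within distance $O(n^{\beta/2}\log n)$ of the big block. A block is isometrically embedded in the graph, so (3) follows from Lemma~\ref{le:geometry}.
\end{proof}

It remains to choose the templates.

\begin{lemma}
\label{le:templates}
For every compact geodesic space $X$ there are templates $\Gamma_N(X)$ for the admissible integers $N$ such that $N^{-\beta}\Gamma_N(X)\to X$ with respect to the Gromov--Hausdorff metric.
\end{lemma}

\begin{proof}
By a diagonal argument we may assume that $X$ is a finite connected metric graph with at least one edge. Replace each edge of length $a$ by a path with $\lceil aN^\beta\rceil+2$ edges. Replace each vertex of degree $d$ by a path with $d$ vertices, one for each incident half-edge. This gives a connected simple graph with $O(N^\beta)$ vertices and maximum degree at most three, which converges to $X$ after rescaling by $N^{-\beta}$.

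Since $m\ge N^{Q/(Q+1)}$, this graph has $o(m)$ vertices. Attach a binary tree of height $O(\log N)$ by an edge to a vertex of degree at most two, so that the total number of vertices becomes $m/2$. Finally take two copies of the result, and join the two copies of each vertex $x$ by $4-\deg(x)\ge1$ parallel edges. We obtain a template. The last two steps move the graph by $O(\log N)$ in the Gromov--Hausdorff metric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{te:main}]
The empirical laws of independent copies of $\mX$ almost surely converge weakly to the law of $\mX$. Fix a sequence $X_1,X_2,\ldots$ of compact geodesic spaces with this property. Let $k_N\le N$ tend to infinity so slowly that
\[
	\max_{i\le k_N}\dGH\big(N^{-\beta}\Gamma_N(X_i),X_i\big)\to0,
\]
and put $\Gamma_{N,i}=\Gamma_N(X_i)$. If $I$ is uniform on $[k_N]$, then $N^{-\beta}\Gamma_{N,I}$ converges in distribution to $\mX$. Let $\cG$ be the class from Definition~\ref{def:class}. Parts (1) and (2) of Proposition~\ref{pro:condensation} show that $N_n^{-\beta}\Gamma_{N_n,I_n}$ converges in distribution to $\mX$. By part (3), so does $N_n^{-\beta}\mC_n$. By part (1) the theorem follows with
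\[
	\kappa=\Big(\frac\theta{1-\mu}\Big)^\beta.\qedhere
\]
\end{proof}

\section{Extensions}
\label{sec:ext}

We keep the notation of Section~\ref{sec:conv}.

\subsection{The Mass Measure}
The distribution of the vertices in the limit can be prescribed as well. We refer to~\cite[Sec.~6]{Mie} for the Gromov--Hausdorff--Prokhorov topology.

\begin{theorem}
Let $0<\beta<1$ and let $\mX$ be a random compact geodesic space equipped with a Borel probability measure. The class in Theorem~\ref{te:main} can be chosen so that $\kappa n^{-\beta}\mC_n$, with the uniform measure on its vertices, converges in distribution to $\mX$ in the Gromov--Hausdorff--Prokhorov sense.
\end{theorem}

\begin{proof}
Finite metric graphs with finitely supported probability measures are dense among the compact geodesic spaces with a probability measure. In the proof of Lemma~\ref{le:templates}, replace the single binary tree by one tree near each atom, with sizes asymptotically proportional to the masses of the atoms. These trees contain all but $o(m)$ of the $m/2$ vertices. So Lemma~\ref{le:templates} holds for measured spaces when the templates carry the uniform measure. Choose the templates and the class as before. Then $\kappa n^{-\beta}\Gamma$ converges to $\mX$ as a measured space, where $\Gamma=\Gamma_{N_n,I_n}$.

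Let $G$ be the big block of $\mC_n$. For $v\in V(G)$ let $n_v$ be the number of vertices of $\mC_n$ whose nearest vertex in $G$ is $v$. We claim that $\max_vn_v=o_p(n)$. If $n_v=k\ge\epsilon n$, then $\mC_n$ arises by identifying the roots of two rooted connected graphs, one of which has $k$ vertices and no big block. By the computation in Lemma~\ref{le:poisson}, the graphs of the latter kind contribute at most $R\,\bP(S_k^-=k-1)$ to $C^\bullet(\rho)$, and this is at most $e^{-\sqrt n}$ by~\eqref{eq:small}. The other graph contributes a factor of at most $C^\bullet(\rho)/\rho$. By Lemma~\ref{le:poisson}(2) and~\eqref{eq:pn}, the probability that such a decomposition exists is $O(n^{\alpha+3}e^{-\sqrt n})$. This proves the claim.

Let $\pi:V(\mC_n)\to V(\Gamma)$ send each vertex to the fibre of its nearest vertex in $G$. With high probability $\pi$ is onto and changes distances by $o(n^\beta)$. The class is invariant under permuting the graphs attached to the vertices of $G$. So given $G$ and the multiset of the numbers $n_v$, these numbers are assigned to $V(G)$ by a uniformly random bijection. Let $T\subset V(\Gamma)$ be a set that depends only on $G$. By (G4) the conditional mean of $|\pi^{-1}(T)|/n$ is $|T|/m+o(1)$. Its conditional variance is at most $\sum_vn_v^2/n^2=o_p(1)$.

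By tightness, for each $\epsilon>0$ there is a $K$ such that, with probability at least $1-\epsilon$ for large $n$, the space $\kappa n^{-\beta}\Gamma$ can be partitioned into $K$ sets of diameter at most $\epsilon$. Applying the previous estimate to these sets shows that the image of the uniform measure under $\pi$ is within Prokhorov distance $o_p(1)$ of the uniform measure on $\kappa n^{-\beta}\Gamma$. Hence the Gromov--Hausdorff--Prokhorov distance between $\kappa n^{-\beta}\mC_n$ and $\kappa n^{-\beta}\Gamma$ tends to zero in probability.
\end{proof}

\subsection{A Class with All Subsequential Limits}
Proposition~\ref{pro:condensation} does not require the templates to converge.

\begin{theorem}
For each $0<\beta<1$ there are a small, subgraph-closed, block-stable class and a constant $\kappa>0$ such that every compact geodesic space is the limit in probability of $\kappa n^{-\beta}\mC_n$ along some subsequence.
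\end{theorem}

\begin{proof}
Let $X_1,X_2,\ldots$ be a dense sequence of compact geodesic spaces in which each term occurs infinitely often. Choose integers $t_j\ge2$ with $t_{j+1}\ge t_j^2$ such that $\dGH(N^{-\beta}\Gamma_N(X_j),X_j)\le1/j$ for all admissible $N\ge t_j$. Put $k_N=1$ and $\Gamma_{N,1}=\Gamma_N(X_j)$ for $t_j\le N<t_{j+1}$. For $n=\lfloor t_j^{3/2}\rfloor$, Proposition~\ref{pro:condensation} shows that with high probability $t_j\le N_n<t_{j+1}$ and $\dGH(N_n^{-\beta}\mC_n,X_j)=o(1)$. Now pass to a subsequence along which $X_j$ converges to the given space.
\end{proof}

\section{Specific Limit Spaces}
\label{sec:ex}

We close with some instances of Theorem~\ref{te:main}. In each of them the exponent $0<\beta<1$ is arbitrary.

\subsection{Deterministic Spaces}
Every compact connected Riemannian manifold is geodesic, and so is every compact convex subset of a Banach space. Hence the random graph of a small, addable, subgraph-closed class can converge in probability to a round sphere, to a flat torus of any dimension, or to the Hilbert cube.

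\subsection{Random Trees and Surfaces}
The CRT, the stable trees and the Brownian sphere are geodesic, so all of them occur. With $\beta=1/2$ and the CRT we obtain a class that has the same scale and, up to a constant factor, the same limit as the subcritical classes of~\cite{PSW}, although its random graph has a block of linear size. Convergence to the CRT therefore does not imply subcriticality. With $\beta=1/2$ and the Brownian sphere we obtain a random surface at the scale of a random tree.

\subsection{The Diameter}
For subcritical classes the limit law of the rescaled diameter is universal~\cite{PSW}. Taking for $\mX$ an interval of random length shows that the three properties from the introduction impose no restriction on it.

\begin{corollary}
For every $0<\beta<1$ and every random variable $T$ with values in $[0,\infty)$ there are a small, addable, subgraph-closed class and a constant $\kappa>0$ such that $\kappa n^{-\beta}\operatorname{diam}(\mC_n)$ converges in distribution to $T$.
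\end{corollary}

\end{document}
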